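\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title{Admissibility of solvable groups over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is admissible over a field $K$ if it is the Galois group of a maximal subfield of a central $K$-division algebra. Using a recent theorem of Demeio, we determine the admissible solvable groups over every number field. Besides local conditions there is a reciprocity condition at each prime $p$ with $\mu_p\subseteq K$. It can be dropped when $K$ is Galois over $\Q$, but not in general. Over $\Q(\sqrt{-1})$ the criterion decides every finite group whose $2$-Sylow subgroup is not the Klein four group. With the same exception, we prove Neftin's conjecture that a number field and a proper subfield can have the same admissible groups. We also show that every finite group is admissible over all finite extensions of a suitable number field.
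\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and $G$ a finite group. One calls $G$ \emph{$K$-admissible} when some finite dimensional central $K$-division algebra has a maximal subfield which is Galois over $K$ with group $G$. The notion is due to Schacher \cite{Sch}, and the basic problem about it is to find the admissible groups of a given field \cite[Problem 11.1]{ABGV}. Schacher proved that the Sylow subgroups of a $\Q$-admissible group are metacyclic. The converse, known as Schacher's conjecture, was proved for solvable groups by Sonn \cite{Son83}. For nonsolvable groups it contains open cases of the inverse Galois problem; see \cite{KLN} for partial results.

Over a larger number field $K$, a $p$-Sylow subgroup $G(p)$ of an admissible group arises in one of two ways. Either it occurs at a place not dividing $p$, in which case it is metacyclic and has a \emph{Liedahl presentation} over $K$ (Definition~\ref{def:lie}), or it occurs at two places dividing $p$, where it may be far from metacyclic. The second possibility is what makes the following problem hard.

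\begin{prob}\label{prob}
Given a number field $K$, which solvable groups are $K$-admissible?
\end{prob}

Answers are known in the following cases, among others:
\begin{enumerate}
\item for $K=\Q$ \cite{Son83};
\item for metacyclic $p$-groups \cite{Lie};
\item when all Sylow subgroups have Liedahl presentations over $K$ \cite{Nef13};
\item when $|G|$ is prime to the number of roots of unity in $K$, where Neukirch's theorem \cite{Neu} makes the problem local;
\item for $p$-groups, $p$ odd, over several classes of fields \cite{Sin}.
\end{enumerate}
Neftin and Vishne \cite{NV} studied when a $K$-admissible group stays admissible over an extension $M$ of $K$. Their main theorem restricts the Sylow subgroups and the completions of $M/K$, and assumes that local data for $G$ can be prescribed at will over $M$. As Singh points out \cite{Sin}, Problem~\ref{prob} has remained open even for $p$-groups, the main difficulty being the case $\mu_p\subseteq K$.

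In this paper we solve Problem~\ref{prob}. Write $G_F$ for the absolute Galois group of a field $F$, and call a homomorphism to $G$ \emph{$p$-full} if the index of its image is prime to $p$. In Section~\ref{sec:rec} we define a finite abelian group $B_p(K,G)$, which depends only on $G$ and $K\cap\Q(\mu_{p^\infty})$ and is zero unless $\mu_p\subseteq K$. An element $b$ of this group and a homomorphism $\varphi_v\colon G_{K_v}\to G$ give a class $b(\varphi_v)\in\Br(K_v)$. A family $(\varphi_v)_{v\mid p}$, indexed by the places of $K$ dividing $p$, is \emph{balanced} if
\begin{equation}\label{eq:bal}
\sum_{v\mid p}\inv_v b(\varphi_v)=0\qquad\text{for all } b\in B_p(K,G).
\end{equation}

\begin{thm}\label{thm:main}
Let $K$ be a number field. A finite solvable group $G$ is $K$-admissible if and only if, for every prime $p$ dividing $|G|$, one of the following holds:
\begin{enumerate}
\item[(a)] $G(p)$ has a Liedahl presentation over $K$;
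\item[(b)] there is a balanced family $(\varphi_v\colon G_{K_v}\to G)_{v\mid p}$ with at least two $p$-full members.
\end{enumerate}
If $\mu_p\not\subseteq K$, then every family is balanced.
\end{thm}

Only finitely many homomorphisms and classes enter these conditions. They are necessary for every finite group. Their sufficiency rests on Demeio's recent theorem \cite{Dem} that the Brauer--Manin obstruction is the only obstruction to the Grunwald problem for solvable groups. For supersolvable groups one may use the earlier theorem of Harpaz and Wittenberg \cite{HW} instead. Demeio deduces that local data can be prescribed away from $|G|$. Admissibility asks for local data at places which do divide $|G|$, so we have to determine the obstruction there.

For Galois fields the outcome is purely local.

\begin{thm}\label{thm:galois}
Let $K$ be a number field which is Galois over $\Q$. A finite solvable group $G$ is $K$-admissible if and only if, for every prime $p$ dividing $|G|$, either $G(p)$ has a Liedahl presentation over $K$, or $K$ has at least two places above $p$ and some subgroup of $G$ of index prime to $p$ is a Galois group over the completion of $K$ at these places.
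\end{thm}

Thus, when $M$ is Galois over $\Q$, the question of \cite{NV} reduces to a local one for all solvable groups, with no further hypothesis. Over some fields the assumption of solvability costs very little.

\begin{cor}\label{cor:gauss}
Let $G$ be a finite group, solvable or not, with $G(2)\not\cong C_2\times C_2$. Then $G$ is $\Q(\sqrt{-1})$-admissible if and only if:
\begin{enumerate}
\item $G(2)$ is generated by elements $x,y$ with $xyx^{-1}=y^t$, where $t\equiv1\pmod 4$;
\item $G(p)$ is metacyclic for every $p\equiv 3\pmod 4$;
\item for every $p\equiv1\pmod 4$, some subgroup of $G$ of index prime to $p$ is a Galois group over $\Q_p$.
\end{enumerate}
\end{cor}

For $p$-groups over fields containing $\mu_p$ (and $\sqrt{-1}$, if $p=2$), Theorem~\ref{thm:pgp} turns \eqref{eq:bal} into a single word equation. Neftin observed that local conditions do not always imply admissibility (see \cite[\S2.1]{NV}). The word equation shows that this happens for every odd $p$, and that the outcome can depend on a place at which the group is not even realizable.

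\begin{exam}\label{ex:three}
For every odd prime $p$ there are a $p$-group $G$, number fields $K$ and $K'$, and $p$-adic fields $k_1,k_2,k_3$ with the following properties. The completions above $p$ are $k_1,k_2$ for $K$, and $k_1,k_2,k_3$ for $K'$. The group $G$ is realizable over $k_1$ and $k_2$, and not over $k_3$. It is $K'$-admissible and is not $K$-admissible.
\end{exam}

We then turn to the question of how much the admissible groups say about the field. Sonn \cite{Son85} proved that two number fields with the same admissible groups have the same normal closure. Whether they have the same degree has been open since. Neftin conjectured that a number field can have the same admissible groups as a proper subfield \cite[Conjecture 1.2]{Nef12}, and gave examples in which this holds for groups of odd order.

\begin{thm}\label{thm:sonn}
For every $h\ge1$ there are number fields $K\subset N$ with $[N:K]=2^h$ and with the following property. If a finite group $G$ is solvable, or if $G(2)\not\cong C_2\times C_2$, then $G$ is $K$-admissible if and only if it is $N$-admissible. If Colliot-Th\'el\`ene's conjecture on rationally connected varieties holds, then $K$ and $N$ have exactly the same admissible groups.
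\end{thm}

An explicit pair, of degrees $12$ and $24$, is given in Example~\ref{ex:A4}. The groups left out of the unconditional statement have a composition factor $\PSL_2(q)$ with $q\equiv\pm3\pmod 8$ \cite{GW}. We cannot treat them, so we do not prove Neftin's conjecture in full. Nor do we settle the nonsolvable case of Schacher's conjecture.

Our last result holds for all finite groups and does not depend on \cite{Dem} or \cite{HW}. Schacher proved that every finite group is admissible over some number field \cite[Theorem 9.1]{Sch}, and the examples of \cite{NV} show that admissibility can be lost in an extension. We show that the field can be chosen so that it is never lost.

\begin{thm}\label{thm:large}
For every finite group $G$ there is a number field $K_0$ such that $G$ is admissible over every number field containing $K_0$.
\end{thm}

Section~\ref{sec:pre} collects the results we quote. The reciprocity condition is studied in Section~\ref{sec:rec} and applied to solvable groups in Section~\ref{sec:solv}. Section~\ref{sec:p} treats $p$-groups, and Theorems~\ref{thm:sonn} and~\ref{thm:large} are proved in Section~\ref{sec:ext}.

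\section{Preliminaries}\label{sec:pre}

Throughout, $K$ is a number field, $G$ is a finite group, and homomorphisms are continuous. For each place $v$ we choose an extension of $v$ to $\overline K$ and regard $G_{K_v}$ as a subgroup of $G_K$. When a prime $p$ is fixed, $W=\mu_{p^\infty}\subset\overline K^\times$ is the group of $p$-power roots of unity, $\chi$ is the $p$-adic cyclotomic character, and
\[
\Gamma=\chi(G_K)\le\Z_p^\times .
\]

\subsection{Admissibility}

\begin{thm}[Schacher \cite{Sch}]\label{thm:sch}
The group $G$ is $K$-admissible if and only if there is an epimorphism $G_K\to G$ which, for every prime $p$ dividing $|G|$, has $p$-full restriction to $G_{K_v}$ for at least two places $v$.
\end{thm}

\subsection{Tame places and Liedahl presentations}\label{ss:tame}

Let $v\nmid p$ be a finite place. The maximal pro-$p$ quotient of its inertia group is $\Z_p(1)$, and the kernel has order prime to $p$. Dividing $G_{K_v}$ by this kernel gives a group $T_v=\Z_p(1)\rtimes\widehat\Z$. It is generated by a pro-$p$ element $\tau$ and a Frobenius element $\sigma$, subject to
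\begin{equation}\label{eq:tame}
\sigma\tau\sigma^{-1}=\tau^{\chi(\sigma)},
\end{equation}
and $\chi(\tau)=1$. A $p$-Sylow subgroup of $G_{K_v}$ maps isomorphically to one of $T_v$. It therefore has a pro-$p$ presentation with two generators and one relation of the form \eqref{eq:tame}, again with $\chi(\tau)=1$.

\begin{defn}\label{def:lie}
A finite $p$-group has a \emph{Liedahl presentation} over $K$ if it is generated by elements $x,y$ such that $xyx^{-1}=y^t$ for some $t\in\Gamma$.
\end{defn}

This restates the usual definition \cite{Lie,NV}: for a power $n$ of $p$, the automorphism $\zeta\mapsto\zeta^t$ of $\Q(\mu_n)$ fixes $K\cap\Q(\mu_n)$ exactly when $t$ is congruent modulo $n$ to an element of $\Gamma$.

\begin{lem}[Liedahl \cite{Lie}]\label{lem:lie}
If there is a $p$-full homomorphism $G_{K_v}\to G$ for some place $v\nmid p$, then $G(p)$ has a Liedahl presentation over $K$. Conversely, if $G(p)$ has one, then it is a quotient of $G_{K_v}$ for infinitely many $v$.
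\end{lem}

\begin{proof}
A $p$-full homomorphism maps a $p$-Sylow subgroup of $G_{K_v}$ onto one of $G$. For finite $v$ use \eqref{eq:tame}; for infinite $v$ the group $G(p)$ is cyclic. Conversely, given $x,y,t$, Chebotarev's theorem provides infinitely many $v$ with $\chi(\sigma)\equiv t$ modulo the order of $y$. For these, $\sigma\mapsto x$, $\tau\mapsto y$ maps $T_v$ onto $G(p)$.
\end{proof}

\subsection{The Brauer--Manin (BM) property}\label{ss:bm}

Embed $G$ in $\SL_n(K)$ and put $X=\SL_n/G$. For a field $F\supseteq K$, the fibre of $\SL_n\to X$ over $x\in X(F)$ gives a homomorphism $\varphi_x\colon G_F\to G$, well defined up to conjugation. Every homomorphism arises in this way, since $H^1(F,\SL_n)$ is trivial. When $F=K_v$, the class of $\varphi_x$ is a locally constant function of $x$.

The $p$-primary part of $\Br(X)$ is $H^2(G\times G_K,W)$, and evaluation at $x$ is the pullback along the map $G_F\to G\times G_K$ given by $\varphi_x$ and restriction \cite[\S3, \S5]{LA}. Let $\Br_{\rm nr}(X)\subseteq\Br(X)$ be the Brauer group of a smooth compactification. Each of its elements vanishes on $X(K_v)$ for almost all $v$, because it extends to a proper model over a ring of $S$-integers.

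We say that $G$ has \emph{property (BM)} over $K$ if $X(K)$ is dense in the set of $(x_v)\in\prod_vX(K_v)$ such that $\sum_v\inv_v\alpha(x_v)=0$ for all $\alpha\in\Br_{\rm nr}(X)$.

\begin{thm}[Demeio {\cite[Theorem 1.1]{Dem}}]\label{thm:dem}
Every finite solvable group has property (BM) over every number field.
\end{thm}

For supersolvable groups this is due to Harpaz and Wittenberg \cite{HW}, and some nonsolvable groups are treated in \cite{BN}. Colliot-Th\'el\`ene's conjecture \cite{CT03} asserts that the rational points of a smooth projective rationally connected variety over a number field are dense in its Brauer--Manin set. It implies (BM) for all finite groups.

\subsection{Galois groups of local fields}

Let $k$ be a $p$-adic field with exactly $q>2$ roots of unity of $p$-power order, and put $d=[k:\Q_p]+2$, which is even. Let $\Delta_k$ be the maximal pro-$p$ quotient of $G_k$. Inflation $H^2(\Delta_k,\mu_m)\to H^2(k,\mu_m)$ is an isomorphism for $m\mid q$ \cite[\S7.5]{NSW}.

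\begin{thm}[Demushkin, see \cite{Lab}]\label{thm:demu}
The group $\Delta_k$ is the quotient of a free pro-$p$ group of rank $d$ by a single relator. For every such relator $r$ there is a basis of the free group in which
\[
r=x_1^{q}[x_1,x_2][x_3,x_4]\cdots[x_{d-1},x_d].
\]
\end{thm}

We shall use the second sentence for the relators $r^u$, where $u$ is an integer prime to $p$.

\section{The reciprocity condition}\label{sec:rec}

The construction below follows Bogomolov's description of $\Br_{\rm nr}(X)$ over $\mathbb C$ by commuting pairs \cite{Bog}, and its arithmetic forms in \cite{CT14,LA,LS}. In particular, Lemma~\ref{lem:infl} is a $p$-primary version of results in \cite[\S5]{LA}, and the vanishing in Lemma~\ref{lem:fin} has a forerunner in \cite{CT14}. It is shown in \cite[Corollary 6.3]{LA} that the places prime to $|G|$ do not contribute to the obstruction. We need the finer fact that only the places above $p$ contribute to its $p$-primary part, so we give full proofs.

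\subsection{The group $B_p(K,G)$}

Fix a prime $p$ and let $G\times\Gamma$ act on $W$ through $\Gamma$. A class $b\in H^2(G\times\Gamma,W)$ corresponds to an extension
\[
1\to W\to E\to G\times\Gamma\to1 .
\]
If $F$ is $K$ or one of its completions and $\varphi\colon G_F\to G$ is a homomorphism, put
\[
b(\varphi)=(\varphi,\chi)^*b\in H^2(F,W)\subseteq\Br(F).
\]
This class vanishes if and only if $(\varphi,\chi)$ lifts to $E$.

A \emph{tame triple} $(x,y,t)$ consists of an element $x\in G$, a $p$-element $y\in G$, and $t\in\Gamma$, such that $xyx^{-1}=y^t$. Lift $(x,t)$ to $\tilde x\in E$ and $(y,1)$ to $\tilde y\in E$. The order of $\tilde y$ is a power of $p$, so we may define
\[
\partial_b(x,y,t)=\tilde x\tilde y\tilde x^{-1}\tilde y^{-t}\in W .
\]
Since $\tilde y$ centralizes $W$ and $\tilde x$ acts on $W$ by the power $t$, this element does not depend on the lifts.

\begin{defn}
Let $B_p(K,G)$ be the group of all $b\in H^2(G\times\Gamma,W)$ whose restriction to $\Gamma$ is zero and for which $\partial_b(x,y,t)=1$ for every tame triple.
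\end{defn}

By the first requirement, $b(\varphi)=0$ for the trivial homomorphism $\varphi$.

\begin{lem}\label{lem:fin}
The group $B_p(K,G)$ is finite, and is killed by the number of $p$-power roots of unity in $K$. It is zero if $\mu_p\not\subseteq K$, and also if $p\nmid|G|$.
\end{lem}

\begin{proof}
The group $\Gamma'=\Gamma\cap(1+p^2\Z_p)$ is isomorphic to $\Z_p$. If $t$ generates it, then $t-1$ is surjective on $W$, with finite kernel. Hence $H^j(\Gamma',W)=0$ for $j>0$, and $H^2(G\times\Gamma,W)=H^2(G\times\Gamma/\Gamma',W^{\Gamma'})$ is finite.

Every $t\in\Gamma$ is central in $G\times\Gamma$, so $t-1$ kills the cohomology of $W$. The elements $t-1$ generate the ideal $|W^\Gamma|\Z_p$. Finally, if $p\nmid |G|$, then restriction to $\Gamma$ is injective.
\end{proof}

\begin{lem}\label{lem:away}
Let $b\in B_p(K,G)$ and let $v\nmid p$ be any place, finite or infinite. Then $b(\varphi)=0$ for every $\varphi\colon G_{K_v}\to G$.
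\end{lem}

\begin{proof}
Suppose that $v$ is finite. It is enough to show that $b(\varphi)$ vanishes on a $p$-Sylow subgroup $S=\langle\sigma,\tau\rangle$ of $G_{K_v}$, presented as in \eqref{eq:tame}. The pullback of $E$ to $S$ is induced from a pro-$p$ extension of $S$ by a finite subgroup of $W$. Lift $\sigma$ and $\tau$ to the latter. Since $(\varphi(\sigma),\varphi(\tau),\chi(\sigma))$ is a tame triple, the lifts satisfy \eqref{eq:tame}. So the extension splits.

If $v$ is infinite, we may assume that it is real and that $p=2$. Let $y$ be the image of complex conjugation. Then $y^2=1$, and $(1,y,-1)$ is a tame triple. As $b$ vanishes on $\Gamma$, the element $(1,-1)$ has a lift $\tilde x$ with $\tilde x^2=1$. As $W$ is divisible, $(y,1)$ has a lift $\tilde y$. Then
\[
(\tilde x\tilde y)^2=\tilde x\tilde y\tilde x^{-1}\tilde y=\partial_b(1,y,-1)=1,
\]
so $(\varphi,\chi)$ lifts to $E$.
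\end{proof}

\begin{lem}\label{lem:infl}
Let $\alpha\in H^2(G\times G_K,W)$ be zero on $G_K$. Suppose that, for almost all $v$, its pullback to $G_{K_v}$ vanishes for every $\varphi\colon G_{K_v}\to G$. Then $\alpha$ is inflated from an element of $B_p(K,G)$.
\end{lem}

\begin{proof}
Let $E$ be the extension of $G\times G_K$ by $W$ with class $\alpha$, and let $s\colon G_K\to E$ be a splitting over $G_K$. If $\gamma\in G_K$ and $(x,y,\chi(\gamma))$ is a tame triple, define $\partial(x,y,\gamma)\in W$ as before, with $\tilde x$ a lift of $(x,\gamma)$. We claim that $\partial(x,y,\gamma)=1$.

The class $\alpha$ comes from an extension $E_1$ of $G\times\Gal(L/K)$ by a finite subgroup of $W$, for some finite Galois extension $L/K$. Let $p^c$ kill all $p$-elements in the preimage of $G$ in $E_1$. Enlarging $L$ does not change this preimage, so we may assume that $\mu_{p^c}\subset L$. Then $\partial(x,y,\gamma)$ depends on $\gamma$ only through $\gamma|_L$.

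Choose $v\nmid p$ outside the exceptional set and unramified in $L$, with an extension to $\overline K$ whose Frobenius element $\sigma$ restricts to $\gamma|_L$. Define $\varphi\colon G_{K_v}\to T_v\to G$ by $\sigma\mapsto x$, $\tau\mapsto y$. By assumption, the resulting map $G_{K_v}\to G\times\Gal(L/K)$ lifts to the pushout of $E_1$ to $W$. The lift sends the inertia group into the preimage of $\langle y\rangle$, which is a $p$-group, so it factors through $T_v$. The images of $\sigma$ and $\tau$ therefore satisfy \eqref{eq:tame}. This proves the claim.

Let $\gamma\in\ker\chi$. The element $s(\gamma)$ centralizes $W$, so $g\mapsto[s(\gamma),\tilde g]$, with $\tilde g$ a lift of $g\in G$, is a homomorphism $G\to W$. By the claim with $x=1$ it vanishes on $p$-elements, and so it is trivial. Hence $s(\ker\chi)$ centralizes the preimage of $G$. It is also normalized by $s(G_K)$, so it is normal in $E$. The quotient $E/s(\ker\chi)$ is an extension of $G\times\Gamma$ by $W$ which splits over $\Gamma$ and inflates to $\alpha$. By the claim, its class lies in $B_p(K,G)$.
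\end{proof}

\subsection{The Grunwald problem}

\begin{prop}\label{prop:grun}
Let $S$ be a finite set of places of $K$ containing those which divide $|G|$, and let $\varphi_v\colon G_{K_v}\to G$ be given for $v\in S$. Consider the following statements.
\begin{enumerate}
\item There is an epimorphism $\varphi\colon G_K\to G$ whose restriction to $G_{K_v}$ is conjugate to $\varphi_v$ for all $v\in S$.
\item For every prime $p$ dividing $|G|$, the family $(\varphi_v)_{v\mid p}$ is balanced.
\end{enumerate}
Then (1) implies (2). If $G$ has property (BM) over $K$, then (2) implies (1).
\end{prop}

\begin{proof}
Assume (1), and let $b\in B_p(K,G)$. The local invariants of $b(\varphi)\in\Br(K)$ have sum zero, and by Lemma~\ref{lem:away} they vanish away from $p$. This is \eqref{eq:bal}.

Assume (2) and (BM). For each $g\in G$, add a new finite place to $S$, together with the unramified homomorphism sending Frobenius to $g$. At all places outside the enlarged set $S$, let $\varphi_v$ be trivial. Choose $x_v\in X(K_v)$ giving $\varphi_v$.

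Let $\alpha\in\Br_{\rm nr}(X)$. To show that $\sum_v\inv_v\alpha(x_v)=0$, we may assume that $\alpha$ is $p$-primary. After subtracting a class from $\Br(K)$, we may also assume that it is zero on $G_K$. By Subsection~\ref{ss:bm} and Lemma~\ref{lem:infl}, $\alpha$ comes from some $b\in B_p(K,G)$. Lemma~\ref{lem:away} gives
\[
\sum_v\inv_v\alpha(x_v)=\sum_{v\mid p}\inv_vb(\varphi_v).
\]
This is zero by (2) if $p$ divides $|G|$, and by Lemma~\ref{lem:fin} otherwise.

By (BM) there is an $x\in X(K)$ close to $x_v$ for all $v\in S$, and $\varphi_x$ has the required restrictions. Its image meets every conjugacy class of $G$, so it is all of $G$.
\end{proof}

\section{Solvable groups}\label{sec:solv}

\subsection{Main theorem}

By Theorem~\ref{thm:dem} and Lemma~\ref{lem:fin}, Theorem~\ref{thm:main} is a special case of the following statement.

\begin{thm}\label{thm:gen}
If a finite group $G$ is $K$-admissible, then condition (a) or (b) of Theorem~\ref{thm:main} holds for every prime $p$ dividing $|G|$. The converse is true when $G$ has property (BM) over $K$.
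\end{thm}

\begin{proof}
Let $\varphi\colon G_K\to G$ be as in Theorem~\ref{thm:sch}. If $\varphi$ is $p$-full at a place not dividing $p$, then (a) holds by Lemma~\ref{lem:lie}. Otherwise it is $p$-full at two places above $p$, and (b) holds by Proposition~\ref{prop:grun}.

For the converse, we choose local homomorphisms for each prime $p$ dividing $|G|$. If (b) holds, take the given family at the places above $p$. If not, take the trivial family there, which is balanced. In this case (a) holds, and Lemma~\ref{lem:lie} gives two places $v$ with homomorphisms $G_{K_v}\to G$ whose image is $G(p)$. We choose these places prime to $|G|$, and different for different $p$. By Proposition~\ref{prop:grun}, all the chosen homomorphisms come from one epimorphism $G_K\to G$. It satisfies the condition of Theorem~\ref{thm:sch}.
\end{proof}

\subsection{Galois fields}

The point here is that an automorphism of $\overline\Q$ which inverts the $p$-power roots of unity changes the sign of the local invariants.

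\begin{proof}[Proof of Theorem~\ref{thm:galois}]
Necessity follows from Theorem~\ref{thm:main}. For sufficiency, let $v_1\ne v_2$ be places above $p$ and let $\varphi_1\colon G_{K_{v_1}}\to G$ be $p$-full. We show that (b) holds.

Choose $\delta\in G_\Q$ with $\delta v_1=v_2$. Let $\bar v_1$ be the chosen extension of $v_1$ to $\overline\Q$. Its decomposition group in $G_\Q$ fixes $v_1$ and is mapped onto $\Z_p^\times$ by $\chi$. Multiplying $\delta$ on the right by an element of this group, we may assume that $\chi(\delta)=-1$. Use the extension $\delta\bar v_1$ of $v_2$, so that $G_{K_{v_2}}=\delta G_{K_{v_1}}\delta^{-1}$, and put
\[
\varphi_2(g)=\varphi_1(\delta^{-1}g\delta).
\]
This homomorphism has the same image as $\varphi_1$.

The automorphism $\delta$ induces an isomorphism of local fields $K_{v_1}\to K_{v_2}$, and the induced map on Brauer groups preserves invariants. That map sends a cocycle $c$ with values in $W$ to the cocycle
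\[
(g,g')\mapsto\delta\bigl(c(\delta^{-1}g\delta,\delta^{-1}g'\delta)\bigr).
\]
Now $\chi(\delta^{-1}g\delta)=\chi(g)$, and $\delta$ acts on $W$ by inversion. So for every $b\in B_p(K,G)$, the class $b(\varphi_1)$ is sent to $-b(\varphi_2)$. Hence
\[
\inv_{v_1}b(\varphi_1)+\inv_{v_2}b(\varphi_2)=0 .
\]
Together with the trivial homomorphisms at the other places above $p$, the pair $\varphi_1,\varphi_2$ forms a balanced family.
\end{proof}

\subsection{Fields containing $\sqrt{-1}$}

\begin{lem}\label{lem:two}
Suppose that $\sqrt{-1}\in K$ and that $G(2)$ has a Liedahl presentation over $K$. Then $G$ is solvable or $G(2)\cong C_2\times C_2$.
\end{lem}

\begin{proof}
The group $P=G(2)$ is generated by $x,y$ with $xyx^{-1}=y^t$ and $t\equiv1\pmod4$. So $P$ is metacyclic, and its quotients of exponent dividing $4$ are abelian. It is therefore not dihedral of order at least $8$, semidihedral or generalized quaternion, since these groups map onto a nonabelian group of order $8$.

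On any other metacyclic $2$-group which is not of the form $C_{2^n}\times C_{2^n}$, the only saturated fusion system is the trivial one \cite{CG}. In that case $G$ has a normal $2$-complement, by Frobenius' theorem. If $P\cong C_{2^n}\times C_{2^n}$ with $n\ge2$, then the quotient of $G$ by its largest normal subgroup of odd order has a normal $2$-Sylow subgroup, by a theorem of Brauer \cite{Bra}. In both cases $G$ is solvable, by the Feit--Thompson theorem.
\end{proof}

\begin{prop}\label{prop:i}
Suppose that $\sqrt{-1}\in K$ and that $K$ has only one place above $2$. Then every $K$-admissible group $G$ with $G(2)\not\cong C_2\times C_2$ is solvable, and the criterion of Theorem~\ref{thm:main} is valid for all finite groups $G$ with $G(2)\not\cong C_2\times C_2$.
\end{prop}

\begin{proof}
Condition (b) cannot hold for $p=2$. If $G$ is nonsolvable and $G(2)\not\cong C_2\times C_2$, then $|G|$ is even and (a) fails for $p=2$ by Lemma~\ref{lem:two}. So $G$ does not satisfy the criterion, and by Theorem~\ref{thm:gen} it is not admissible.
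\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
Apply Proposition~\ref{prop:i} to $K=\Q(\sqrt{-1})$. Here $\Gamma=1+4\Z_2$ for $p=2$, and $\Gamma=\Z_p^\times$ for odd $p$. If $p=2$ or $p\equiv3\pmod4$, there is one place above $p$, and (a) gives conditions (1) and (2).

If $p\equiv1\pmod 4$, there are two places with completion $\Q_p$ and every family is balanced, so (b) is condition (3). In this case (a) implies (b), because the maximal pro-$p$ quotient of $G_{\Q_p}$ is free of rank $2$ \cite[\S7.5]{NSW}.
\end{proof}

\section{$p$-groups}\label{sec:p}

In this section $G$ is a $p$-group, so Theorem~\ref{thm:main} depends only on \cite{HW}. Let $m$ be the number of $p$-power roots of unity in $K$. If $m=1$ there is no reciprocity condition. We assume that $m>2$.

\subsection{A word equation}

For $v\mid p$, let $q_v$ be the number of $p$-power roots of unity in $K_v$, put $d_v=[K_v:\Q_p]+2$, and let
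\[
r_v=x_1^{q_v}[x_1,x_2]\cdots[x_{d_v-1},x_{d_v}] .
\]
Write $G=F/R$, where $F$ is a free pro-$p$ group of finite rank. Let $R_m$ be the closed subgroup generated by those elements
\[
xyx^{-1}y^{-t}\qquad(x,y\in F,\ t\in1+m\Z_p)
\]
which lie in $R$. This definition is modelled on Moravec's formula for the Bogomolov multiplier \cite{Mor}. The group $R_m$ contains $[F,R]$ and $R^m$, so $R/R_m$ is a finite abelian group killed by $m$.

\begin{thm}\label{thm:pgp}
The $p$-group $G$ is $K$-admissible if and only if it has a Liedahl presentation over $K$, or there are tuples $a_v\in F^{d_v}$, for $v\mid p$, such that:
\begin{enumerate}
\item $r_v(a_v)\in R$ for every $v$;
\item for at least two places $v$, the image of $a_v$ generates $G$;
\item $\prod_{v\mid p}r_v(a_v)\in R_m$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $m>2$, the group $\Gamma=1+m\Z_p$ is isomorphic to $\Z_p$. As in Lemma~\ref{lem:fin}, we get $H^2(G\times\Gamma,W)=H^2(G,\mu_m)$. Every class in this group is that of a central extension
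\[
E_f=(F\times\mu_m)/\{(r,f(r)^{-1}):r\in R\},
\]
for some $F$-invariant homomorphism $f\colon R\to\mu_m$. The image of $r\in R$ in $E_f$ is $f(r)$. The corresponding extension of $G\times\Gamma$ is the central product of $E_f$ and $W\rtimes\Gamma$ over $\mu_m$. So $\partial$ takes the value $f(xyx^{-1}y^{-t})$ on the tame triple represented by $(x,y,t)$. It follows that $B_p(K,G)$ consists of the classes $b_f$ of the extensions $E_f$, where $f$ runs over all homomorphisms $R/R_m\to\mu_m$.

Fix an isomorphism $\mu_m\cong\frac1m\Z/\Z$. For $v\mid p$, choose generators of $\Delta_{K_v}$ with relator $r_v$. Given a central extension of $\Delta_{K_v}$ by $\mu_m$, lift the generators and evaluate $r_v$. The result does not depend on the lifts, since $m\mid q_v$, and it is trivial only if the extension splits. This defines an injective homomorphism
\[
H^2(K_v,\mu_m)=H^2(\Delta_{K_v},\mu_m)\to\mu_m .
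\]
Both sides are cyclic of order $m$, so it is a unit multiple of $\inv_v$. Replace the relator by a suitable power $r_v^u$, with $u$ prime to $p$, and change the basis as in Theorem~\ref{thm:demu}. The relator again has the form $r_v$, and the homomorphism is now equal to $\inv_v$.

With these generators, the homomorphisms $\varphi_v\colon G_{K_v}\to G$ are given by the tuples $a_v$ satisfying (1), and
\[
\inv_vb_f(\varphi_v)=f(r_v(a_v)).
\]
The homomorphisms $f$ separate the elements of $R/R_m$, so the family is balanced if and only if (3) holds. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}
Suppose that $q_v$ is the same for all $v\mid p$. Then $G$ is $K$-admissible if and only if it has a Liedahl presentation over $K$ or is realizable over $K_v$ for two places $v\mid p$.
\end{cor}

\begin{proof}
Necessity is clear. Let $G$ be realizable at $v$ and $w$, where $d_v\le d_w$, and let $a_v$ be a tuple generating $G$ with $r_v(a_v)\in R$. By Theorem~\ref{thm:demu}, the word $r_v^{-1}$ takes the form $r_v$ in another basis. Substituting $a_v$ in that basis gives a generating tuple $a'$ with $r_v(a')=r_v(a_v)^{-1}$. Let $a_w$ be $a'$ followed by $1$'s, and take trivial tuples at the other places.
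\end{proof}

\subsection{An example}

Transcendental obstructions to the Grunwald problem were first exhibited in \cite{DLN}. For Example~\ref{ex:three} we need an obstruction to \emph{every} choice of local epimorphisms. We obtain it from two completions with different roots of unity.

\begin{proof}[Proof of Example~\ref{ex:three}]
Let $k_3=\Q_p(\mu_p)$, let $k_2=\Q_p(\mu_{p^2})$, and let $k_1$ be the unramified extension of $k_3$ of degree $p$. By weak approximation and Krasner's lemma, there are extensions $K$ and $K'$ of $\Q(\mu_p)$ with the stated completions. For both, $m=p$. Put $d=p(p-1)+2\ge8$. The pairs $(d_v,q_v)$ for $k_1,k_2,k_3$ are
\[
(d,p),\qquad(d,p^2),\qquad(p+1,p).
\]

Let $F$ be the free pro-$p$ group on $e_1,\dots,e_d$, and put $F_2=F^p[F,F]$, $F_3=F_2^p[F_2,F]$ and $V=F/F_2$. Since $p$ is odd, $F_2/F_3\cong V\oplus\bigwedge^2V$, with $x^p\mapsto(x,0)$ and $[x,y]\mapsto(0,x\wedge y)$. Set
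\[
\omega=\sum_{j=1}^{d/2}e_{2j-1}\wedge e_{2j},\qquad \eta=e_1\wedge e_2+e_3\wedge e_4 .
\]
Let $R\supset F_3$ be the subgroup for which $R/F_3$ is spanned by $(e_1,\omega)$ and $(-e_1,\eta)$, and let $G=F/R$. This group needs $d$ generators. So it has no Liedahl presentation and is not realizable over $k_3$.

We claim that $R_p=F_3$. For $y\in F_2$ and $x\in F$, the elements $xyx^{-1}y^{-1}$ and $y^{-p}=y\cdot y^{-(1+p)}$ lie in $R$, so $F_3\subseteq R_p$. On the other hand, the $\bigwedge^2V$-component of any $xyx^{-1}y^{-t}$ is $x\wedge y$, of rank at most $2$, whereas every nontrivial linear combination of $\omega$ and $\eta$ has rank at least $4$. So such an element lies in $R$ only if it lies in $F_3$.

Consider the tuples
\begin{align*}
a_1&=(e_1,e_2,\dots,e_d),\\
a_2&=(e_1^{-2},e_2,e_3^{-2},e_4,e_5^{-1},e_6,\dots,e_{d-1}^{-1},e_d),\\
a_3&=(e_1^{-1},e_2^{-1},e_3,e_4,1,\dots,1).
\end{align*}
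The values of the three relators in $F_2/F_3$ are $(e_1,\omega)$, $(0,-\omega-\eta)$ and $(-e_1,\eta)$. These lie in $R/F_3$ and have sum zero, and $a_1,a_2$ generate $G$. Hence $G$ is realizable over $k_1$ and $k_2$, and is $K'$-admissible by Theorem~\ref{thm:pgp}.

Over $K$, both tuples in Theorem~\ref{thm:pgp} must generate $G$, so each is a basis of $V$. The relator of $k_1$ then has a nonzero $V$-component. The relator of $k_2$ has zero $V$-component, since its exponent is $p^2$. Their product is not in $F_3$, so $G$ is not $K$-admissible.
\end{proof}

\section{Extensions of number fields}\label{sec:ext}

\subsection{Fields with the same admissible groups}

The comparison at odd primes in the next lemma follows Neftin \cite{Nef12}, as does the use of double cosets after it. In his examples the prime dividing the degree splits completely. We require instead that $2$ have a single place above it. This removes both the reciprocity condition and most nonsolvable groups.

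\begin{lem}\label{lem:same}
Let $N$ be a Galois number field which contains $\sqrt{-1}$, contains no nontrivial root of unity of odd order, and has one place above $2$. Let $K$ be a subfield containing the maximal abelian subfield of $N$, such that $[N:K]$ is a power of $2$. Suppose that, for every odd prime $p$, two places of $K$ above $p$ have the same completion as $N$. Then $K$ and $N$ satisfy the conclusions of Theorem~\ref{thm:sonn} on admissible groups.
\end{lem}

\begin{proof}
We first check that the criterion of Theorem~\ref{thm:main} is the same for the two fields. They have the same group $\Gamma$ for every $p$, so condition (a) is the same. For $p=2$, condition (b) fails for both.

Let $p$ be odd. Every family is balanced, so (b) asks only for $p$-full homomorphisms at two places above $p$. If these exist for $N$, they exist for $K$ by the hypothesis on completions. If they exist for $K$, restrict them to places of $N$. The local degrees are powers of $2$, so the restrictions are still $p$-full.

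The criterion decides admissibility over both fields if $G$ is solvable, by Theorem~\ref{thm:main}, and if $G(2)\not\cong C_2\times C_2$, by Proposition~\ref{prop:i}. Under Colliot-Th\'el\`ene's conjecture it does so for all $G$, by Theorem~\ref{thm:gen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sonn}]
Choose a prime $\ell>3(2^h-1)$. Then $\ell$ is odd and $\ell>h+2$. By the Grunwald--Wang theorem there is a cyclic extension $L/\Q$ of degree $\ell$ in which $2$ is inert. Let $\sigma$ generate its Galois group. Choose an integer $a\in L$ whose residue generates a normal basis of $\F_{2^\ell}/\F_2$, and put $\alpha=1+2a$. Let $A\le L^\times/L^{\times2}$ be generated by $-1$ and the elements $\alpha\,\sigma^j(\alpha)$ for $0<j<\ell$. This group is $\sigma$-stable and has order at most $2^\ell$. Put $N=L(\sqrt A)$.

On the principal units of the $2$-adic completion of $L$, the homomorphism $1+2x\mapsto x \bmod 2$ kills squares. It sends the generators of $A$ to $1$ and to the elements $a+\sigma^ja$. The latter span the hyperplane of trace zero in $\F_{2^\ell}$, while $1$ has trace $1$. So $A\cong\F_{2^\ell}$ as a $\sigma$-module, and $A$ embeds in the group of square classes of the completion. Hence $N$ has one place above $2$, and
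\[
\Gal(N/\Q)=V\rtimes\langle\sigma\rangle,\qquad V\cong\F_2[\langle\sigma\rangle].
\]
The subgroup $V_0=\Gal(N/L(\sqrt{-1}))$ is the augmentation ideal. It is the commutator subgroup of $\Gal(N/\Q)$, and each of its nonzero elements has $\ell$ conjugates. The maximal abelian subfield of $N$ is therefore $L(\sqrt{-1})$. Its only quadratic subfield is $\Q(\sqrt{-1})$, so $N$ does not contain $\mu_p$ for any odd $p$.

Let $H\le V_0$ have order $2^h$, and put $K=N^H$. Let $D$ be a decomposition group at an odd prime $p$. The places of $K$ above $p$ correspond to the double cosets $HgD$, and the completion is that of $N$ exactly when
\begin{equation}\label{eq:split}
H\cap g(D\cap V)g^{-1}=1 .
\end{equation}
The group $D\cap V$ is an elementary abelian $2$-group which is a Galois group over a $p$-adic field, so its order is at most $4$. Each of its nonzero elements is conjugated into $H$ by at most $2^h-1$ of the $\ell$ cosets $gV$. As $\ell>3(2^h-1)$, there is a coset $gV$ on which \eqref{eq:split} holds. A double coset meets $gV$ in at most $|H|\,|D\cap V|\le2^{h+2}<2^\ell$ elements. So at least two double cosets satisfy \eqref{eq:split}, and Lemma~\ref{lem:same} applies.
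\end{proof}

\begin{exam}\label{ex:A4}
Let $N'$ be the splitting field of $f=x^4-2x^3+2x^2+2$, and let $K'$ be a subfield of degree $6$. The fields $K=K'(\sqrt{-1})$ and $N=N'(\sqrt{-1})$, of degrees $12$ and $24$, satisfy the conclusions of Theorem~\ref{thm:sonn}.
\end{exam}

\begin{proof}
The polynomial $f$ is Eisenstein at $2$ and has discriminant $2^6\cdot7^2$. After rescaling, its resolvent cubic is $z^3-z^2-2z+1$, which defines the cubic subfield of $\Q(\mu_7)$ and is irreducible modulo $2$. So $f$ has Galois group $A_4$ over both $\Q$ and $\Q_2$. Since $A_4$ has no subgroup of index $2$, the field $N$ has degree $24$ and one place above $2$. Its maximal abelian subfield is generated by the cubic field and $\sqrt{-1}$. This field lies in $K$ and has just four roots of unity.

At $7$ the inertia group of $N'$ is cyclic of order divisible by $3$. It is therefore $C_3$, which is its own normalizer in $A_4$. The other odd primes are unramified. So all decomposition groups of $N'$ at odd primes are cyclic. Every cyclic subgroup of $A_4$ has at least two regular orbits on the six cosets of a subgroup of order $2$. Hence $K'$ has two places above each odd prime with the same completion as $N'$. This remains true after adjoining $\sqrt{-1}$ to both fields, and Lemma~\ref{lem:same} applies.
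\end{proof}

\subsection{Large extensions}

We shall construct one $G$-cover of the line whose specializations have a prescribed Sylow subgroup as Galois group over \emph{every} finite extension of a certain $p$-adic field. The gluing is in the spirit of Harbater's patching \cite{Har}. We need a uniform version of Krasner's lemma.

\begin{lem}\label{lem:kras}
Let $k$ be a $p$-adic field, $U\subseteq\A^n_k$ a closed subvariety, $Y\to U$ a finite \'etale cover, and $B\subseteq U(\overline k)$ a bounded set. There is a $\delta>0$ with the following property. If $k'/k$ is finite and $x,x'\in B\cap U(k')$ satisfy $|x-x'|<\delta$, then the fibres over $x$ and $x'$ have the same splitting field over $k'$.
\end{lem}

\begin{proof}
For a regular function $\theta$ on $Y$, let $f_\theta$ be its characteristic polynomial over $U$, and let $h_\theta$ be the discriminant of $f_\theta$. Where $h_\theta\ne0$, the fibre has the same splitting field as $f_\theta$. Every fibre has a primitive element, so finitely many of the $h_\theta$ generate the unit ideal. On $B$, the maximum of their absolute values is then bounded away from zero, and the coefficients of the corresponding $f_\theta$ are bounded and uniformly continuous. So at each point of $B$, one of these polynomials has bounded roots whose mutual distances have a positive lower bound independent of the point. Krasner's lemma now applies with a single $\delta$.
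\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $p$ run over the primes dividing $|G|$.

\emph{Step 1: a cover for each Sylow subgroup.} Let $P=G(p)$, with Frattini quotient $C_p^d$. Take a root of unity $\zeta$ of prime order $\ell>p^d$, and put $a_j=\zeta^j$ for $1\le j\le d$. The order of $p$ modulo $\ell$ exceeds $d$, so the residues of the $a_j$ at any place above $p$ are linearly independent over $\F_p$.

The fundamental group of $\PP^1\setminus\{a_1^{-1},\dots,a_d^{-1},\infty\}$ is free of rank $d$. By Riemann's existence theorem, the $C_p^d$-cover
\[
y_j^p=1-a_js\qquad(1\le j\le d)
\]
is the Frattini quotient of a connected $P$-cover $Y_p$ of the $s$-line over $\overline\Q$, with the same branch points.

Let $k'$ be any $p$-adic field over which this is all defined, with uniformizer $\pi$. Let $U^i$ be its $i$-th unit group. The elements $1-a_j\pi$ are independent in $U^1/U^2$, and every $p$-th power in $U^1$ lies in $U^2$. So they are independent modulo $p$-th powers. The Galois group of the fibre of $Y_p$ over $s=\pi$ thus maps onto the Frattini quotient, and equals $P$.

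\emph{Step 2: gluing.} Blow up $\PP^1_z\times\A^1_\varepsilon$ at the points $(z,\varepsilon)=(p,0)$. The fibre over $\varepsilon=0$ consists of a line $\Lambda$ and exceptional lines $\Lambda_p$. Give $\Lambda_p$ the coordinate $s$ defined by
\begin{equation}\label{eq:chart}
z=p+\frac{\varepsilon}{1+s}.
\end{equation}
Then $\Lambda_p$ meets $\Lambda$ at $s=-1$, which is not a branch point of $Y_p$. Extend the branch points of each $Y_p$ to sections of the family by keeping $s$ constant. These sections have the form $z=p+\varepsilon c$ with $c\in\overline\Q$, and are disjoint near $\varepsilon=0$.

Take the trivial cover $G\times\Lambda$ of $\Lambda$, and over $\Lambda_p$ take the $G$-cover induced from $Y_p$. Glue them equivariantly over the nodes so that $\{1\}\times\Lambda$ meets every $Y_p$. The resulting $G$-cover is \'etale at the nodes. It is connected, because the groups $G(p)$ generate $G$.

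A tame cover of a pointed nodal curve which is \'etale at the nodes deforms along every deformation of the pointed curve \cite{Wew}. So there are an irreducible affine curve $T$, an \'etale map $\varepsilon\colon T\to\A^1$, a point $w_0\in T$ above $0$, and a flat family of $G$-covers $Y_w$, $w\in T$, which extends our cover at $w_0$ and is tamely branched along the chosen sections only. The fibre at $w_0$ is reduced and connected. After shrinking $T$, it follows that $Y_w$ is a smooth geometrically connected $G$-cover of $\PP^1_z$ for all $w\ne w_0$. Let $k$ be a number field over which all the data are defined and which has at least two places above each $p$.

\emph{Step 3: the field $K_0$.} Fix $p$ and a place $v\mid p$ of $k$. Let $U\subset\A^1_s\times T$ be the affine open set on which none of the functions
\[
1+s,\qquad 1-a_js,\qquad z-p'-\varepsilon c
\]
vanishes. Here $z$ is given by \eqref{eq:chart}, and the last functions come from the sections attached to the primes $p'\ne p$. The family restricts to a finite \'etale cover of $U$. If $|s|_v<1$ and $w$ is close to $w_0$, the listed functions have absolute values $1$, $1$ and $|p-p'|_v$. So these points $(s,w)$ form a bounded subset of $U$.

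By Lemma~\ref{lem:kras} and Step 1, there is a neighbourhood $\Omega_v\subseteq T(k_v)$ of $w_0$ with the following property. If $w\in\Omega_v\setminus\{w_0\}$ and $k'/k_v$ is any finite extension, with uniformizer $\pi$, then the splitting field of the fibre of $Y_w$ over
\begin{equation}\label{eq:point}
z=p+\frac{\varepsilon(w)}{1+\pi}
\end{equation}
has degree $|G(p)|$ over $k'$.

As $\varepsilon$ is \'etale, $\varepsilon(\Omega_v)$ contains a neighbourhood of $0$. By Hilbert's irreducibility theorem with weak approximation \cite{Eke}, there is a nonzero $\varepsilon_0\in k$ which lies in $\varepsilon(\Omega_v)$ for all $v$ dividing $|G|$, and above which $T$ has a single closed point $w$. Put $K_0=k(w)$. For each such $v$ there is a $k$-embedding $K_0\to k_v$ carrying $w$ into $\Omega_v$.

\emph{Step 4: specialization.} Let $M\supseteq K_0$ be a number field. For each $p$, choose two places of $k$ above $p$, extend them to $K_0$ by the embeddings just found, and extend them further to $M$. At each of these places we have the local point \eqref{eq:point}. Apply Hilbert's theorem with weak approximation to the geometrically connected cover $Y_w$ over $M$. It gives a point $z_0\in M$, close to all these local points, whose fibre is a Galois field extension of $M$ with group $G$. By Krasner's lemma, its decomposition groups at the two places above $p$ have order $|G(p)|$. So $G$ is $M$-admissible, by Theorem~\ref{thm:sch}.
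\end{proof}

\end{document}
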